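# Complete Delocalization of Graph-Laplacian Eigenvectors on Random Geometric Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral and higher-order methods in graph-based learning are built from the eigenvectors of a graph Laplacian, and their analysis requires pointwise bounds on these eigenvectors. Existing bounds grow polynomially with the eigenvalue and reach only the bottom of the spectrum. We consider $n$ uniform points on the flat torus, in any fixed dimension $d\ge2$ and with any polynomial degree. Away from the mean degree and from the critical values of the kernel's symbol, we prove that every eigenvector with eigenvalue $\lambda\ge n^{2(d+1)/(d(d+3))+\kappa}$ is completely delocalized: its sup-norm exceeds its root mean square by at most $n^{\kappa}$, for any $\kappa>0$. Lower eigenvectors obey a bound that improves on Hörmander's exponent. In contrast, all but $n^{1-c}$ eigenvectors of the full spectrum concentrate on $n^{1-c}$ vertices.

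## 1 Introduction

A basic question in graph-based learning is whether a function of small energy can be large at a single data point. For fractional Laplacian regularization [10, 24], the energy of $u$ is $\sum_k\lambda_{n,k}^s\langle u,\psi_{n,k}\rangle^2$, where $(\lambda_{n,k},\psi_{n,k})$ are the eigenpairs of the Laplacian of a graph with $n$ vertices and length-scale $\varepsilon$. The question therefore leads to the size of $\|\psi_{n,k}\|_{\mathrm L^\infty}$.

Weihs and Thorpe [24] take a bound on this quantity as an input to their consistency theorem. They prove $\|\psi_{n,k}\|_{\mathrm L^\infty}\le C\lambda_k^{d+1}$ for $k\lesssim\varepsilon^{-d/2}$, assuming $n\varepsilon^{d+4}\gg\log n$. They then raise three questions.

1. Can the exponent be lowered to Hörmander's $(d-1)/4$ [15], and the range of $k$ enlarged?
2. Are the eigenvectors uniformly bounded on the flat torus, as their experiments suggest?
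3. Why does the behaviour of the sup-norm change beyond $k\approx\varepsilon^{-d}$?

These questions cannot be settled by comparison with the continuum. A plane wave with eigenvalue $\lambda$ is scattered by the sampling noise after about $n/\lambda^{d/2}$ wavelengths [12]. Once $\lambda^{(d+1)/2}\gg n$, this happens before it has crossed the torus. The eigenvectors are then states of a disordered medium, and the second question becomes the delocalization problem for a matrix with $n^2$ entries but only $nd$ random parameters.

Theorem 3.1 solves this problem throughout the scattering regime, and somewhat below it, for all polynomial degrees. It also answers the first question for uniform data. Theorem 3.2 shows that uniform boundedness fails for most of the spectrum, through a mechanism that bears on the third question.

Section 2 collects two martingale tools and discusses earlier work. Section 3 states the results, and Section 4 proves them.

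## 2 Background

### 2.1 Poisson Martingales

Let $\mathsf N$ be a Poisson process of finite intensity measure on a product of a space and a time interval. Let $\tilde{\mathsf N}$ be the compensated process and $\mathcal F_t$ its filtration.

**Theorem 2.1.** *Martingale representation [16]. For a bounded functional $H$ of $\mathsf N$,*
$$\mathbb E[H|\mathcal F_t]=\mathbb EH+\int_{s\le t}\mathbb E[H(\mathsf N+\delta_{(x,s)})-H(\mathsf N)\,|\,\mathcal F_{s-}]\,\tilde{\mathsf N}(dx,ds).$$

**Theorem 2.2.** *Matrix Freedman inequality ([23]; see [2] for continuous time). Let $\Phi$ be a predictable $D_1\times D_2$ matrix with $\|\Phi\|\le\varrho$. Suppose that, for all unit vectors $u$, the integrals of $\|\Phi u\|^2$ and $\|\Phi^*u\|^2$ against the intensity are at most $\varrho^2$. Then*
$$\mathbb P\Big(\sup_t\Big\|\int_0^t\Phi\,d\tilde{\mathsf N}\Big\|\ge y\varrho\Big)\le(D_1+D_2)e^{-y^2/(2+y)}.$$

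### 2.2 Related Works

Low eigenpairs of graph Laplacians are compared with their continuum limits in [1, 5, 13]. The bound of [24] rests on the regularity theory of [5]. We take from [17] the device of letting the graph Laplacian act on functions on the whole space. That paper also identifies the range of the degree function as the place where eigenvectors can degenerate.

In physics the graph Laplacian is known as a Euclidean random matrix [18]. Localization of its eigenvectors has been studied heuristically and numerically [6, 20]. Rigorous results include global eigenvalue statistics [4, 14]. We know of no earlier proof of complete delocalization in the scattering regime for a random geometric graph in fixed dimension.

The closest rigorous work concerns other models. Quantum diffusion slightly beyond the scattering time is proved for random Schrödinger operators in [3, 11]. Delocalization for band matrices is proved in [8, 9, 26], by lowering the spectral parameter while the randomness is revealed [7, 21]. For the Anderson model in $d\ge3$, absolutely continuous spectrum is obtained in [19], and complete delocalization on finite tori by Yang and Yin [25].

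We use the same flow strategy. The fourth moment of the resolvent appears in [3]. Closing the flow with this moment, the kernel $G_{ab}^2$ and the Dirichlet form with weights $|G_{ab}|^2$ is due to [19]; see the account in [25].

The Anderson model has an independent scalar potential at each site, which scatters isotropically. Our disorder is the vertex set itself, it enters in divergence form, and it scatters anisotropically. The new ingredients are a reduction to a matrix martingale at the scale of one wavelength, and a bilinear form that couples the Dirichlet form to the angular degrees of freedom. We compare this form with the resolvent of a linear Boltzmann equation. The argument includes $d=2$.

## 3 Main Results

### 3.1 Notation and Setting

Given points $x_1,\dots,x_n\in\Omega$ with empirical measure $\mu_n$, let $W_{ij}=\varepsilon^{-d}\eta(|x_i-x_j|/\varepsilon)$. Let $D$ be the diagonal matrix of row sums of $W$. As in [24],
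$$\Delta_{n,\varepsilon}=\frac{2}{\sigma_\eta n\varepsilon^2}(D-W),\qquad\sigma_\eta=\frac1d\int\eta(|x|)|x|^2dx.$$
Let $(\lambda_{n,k},\psi_{n,k})$ be its eigenpairs in increasing order, with any choice of eigenvectors orthonormal in $\mathrm L^2(\mu_n)$. The *energy* $E_{n,k}=\sigma_\eta\varepsilon^2\lambda_{n,k}/2$ is the corresponding eigenvalue of $(D-W)/n$. The mean degree corresponds to energy $1$.

Let $\hat\eta$ be the Fourier transform of $\eta(|\cdot|)$. A value $E$ of $1-\hat\eta$ is *regular* if $E\ne1$ and $\nabla\hat\eta(\xi)\neq0$ at every $\xi\ne0$ with $1-\hat\eta(\xi)=E$. Under W.1 below, $\hat\eta$ is radial, analytic and vanishes at infinity. Hence the non-regular values can accumulate only at $1$, and all small $E\ge0$ are regular.

### 3.2 Assumptions

- **S.1** $\Omega=\mathbb R^d/\mathbb Z^d$ with $d\ge2$.
- **D.1** The points are independent and uniformly distributed.
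- **W.1** The kernel $\eta\geq0$ is bounded, non-increasing and supported in $[0,1]$, and $\int\eta(|x|)dx=1$.
- **L.1** For some $\delta>0$, the length-scale $\varepsilon=\varepsilon_n$ satisfies $n^\delta\le n\varepsilon^d\le n^{1-\delta}$.

Assumption W.1 covers the kernels of [24] and the indicator kernel. The exponent $\delta$ may be arbitrarily small.

### 3.3 Main Results

**Theorem 3.1.** *Delocalization. Assume S.1, D.1, W.1 and L.1. Let $I$ be a compact set of regular values and let $\kappa>0$. There is $C$ such that, almost surely for large $n$, the following hold for every $k$ with $E_{n,k}\in I$.*

1. *If $\lambda_{n,k}\ge n^{\frac{2(d+1)}{d(d+3)}+\kappa}$, then $\|\psi_{n,k}\|_{\mathrm L^\infty}\le n^\kappa$.*
2. *In all cases, $\|\psi_{n,k}\|_{\mathrm L^\infty}\le C(1+\lambda_{n,k})^{\frac{d(d-1)}{4(d+1)}+\kappa}$.*

**Theorem 3.2.** *Concentration. Assume S.1, D.1, W.1 and L.1. There is $c>0$ such that, almost surely for large $n$, the following holds for all but $n^{1-c}$ indices $k$. There is a set $S_k$ of at most $n^{1-c}$ vertices with*
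$$\frac1n\sum_{i\notin S_k}\psi_{n,k}(x_i)^2\le n^{-c}.$$
*In particular, $\|\psi_{n,k}\|_{\mathrm L^\infty}\ge n^{c/2}/2$ for these $k$.*

**Remark 3.3.** Range of indices. Since $\|\psi_{n,k}\|_{\mathrm L^\infty}\geq1$, the bound in part 1 is optimal up to $n^\kappa$. For the kernels of [24], $\lambda_{n,k}\asymp k^{2/d}$ when $2\le k\le c\varepsilon^{-d}$ [24, Section 4.1]. Part 1 thus starts at index $n^{(d+1)/(d+3)+o(1)}$. If the degree is polynomially smaller than $n^{2/(d+3)}$, it excludes only a polynomially small fraction of the first $c\varepsilon^{-d}$ eigenvectors. Part 2 has an exponent strictly below $(d-1)/4$ and covers all of them.

**Remark 3.4.** The profile of the sup-norm. The sets $S_k$ are approximate level sets of the degree. If $\hat\eta$ takes negative values, there are also regular energies above $1$, where Theorem 3.1 applies again. This agrees qualitatively with the rise and subsequent fall observed in [24, Section 5.2]. Those experiments are run at the connectivity threshold, outside L.1.

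**Remark 3.5.** What is not proved. We do not claim that part 2 is sharp. Non-uniform densities, logarithmic degrees and the removal of the factor $n^\kappa$ are not treated.

## 4 Proofs

We take $\kappa$ small. Constants $c,C>0$ may change from line to line and depend on $d,\eta,\delta,\kappa,I$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-r})$ for every $r$. We write $X\prec Y$ if $X\le Y\log^Cn$ w.o.p.

We replace the sample by a Poisson process of intensity $n$. Conditioning on exactly $n$ points multiplies probabilities by $O(\sqrt n)$. By the Borel–Cantelli lemma, it suffices to prove the theorems w.o.p. in this model.

Put $\langle x\rangle=1+|x|$, with periodic distances. For a matrix $X$ indexed by lattice points, we write

- $X=O_{\rm loc}(s)$ if $|X_{ab}|\le C_rs\langle a-b\rangle^{-r}$,
- $X=O_x(s)$ if $|X_{ab}|\le C_rs\langle a-x\rangle^{-r}\langle b-x\rangle^{-r}$,

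for every fixed $r$ and large $n$. Exponents in error terms $n^{-c}$ never depend on $r$.

### 4.1 Reduction to a Lattice Model

Fix $E\in I$ and put $\varsigma=\operatorname{sign}(1-E)$. Let $L$ be the smallest odd integer with $L\ge C_1\sqrt E/\varepsilon$, where $C_1$ is a large constant. Set
$$\mathbb T=\mathbb R^d/L\mathbb Z^d,\quad\Lambda=\mathbb Z^d/L\mathbb Z^d,\quad N=L^d,\quad\ell=\varepsilon L,\quad\beta=N/n,\quad\nu=\beta\sum_i\delta_{Lx_i}.$$
Then $\ell\le C$, $E\le C\ell^2$, $\beta\le Cn^{-\delta}$ and $L^2\asymp1+E/\varepsilon^2$. With $w(x)=\ell^{-d}\eta(|x|/\ell)$, define on bounded Borel functions
$$\mathcal L_\nu u(x)=\ell^{-2}\Big(\int w(x-y)(u(x)-u(y))\,d\nu(y)-Eu(x)\Big).$$
On the support of $\nu$ this is $\ell^{-2}((D-W)/n-E)$. A subscript $0$ means that $\nu$ is replaced by Lebesgue measure. The symbol of $\mathcal L_0$ is
$$p(\xi)=\ell^{-2}(1-\hat\eta(\ell\xi)-E).$$

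For large $C_1$ we have $\varsigma p\ge c\min(|\xi|^2,\ell^{-2})$ on $|\xi|\ge1$. Choose a smooth radial $\chi$, supported in $|\xi|<2$ and large on $|\xi|\le1$. Then $p_\chi=p+\varsigma\chi^2$ satisfies $|p_\chi|\ge c\min(\langle\xi\rangle^2,\ell^{-2})$.

Sums over frequencies run over $(2\pi/L)\mathbb Z^d\cap[-\pi,\pi]^d$. For $a\in\Lambda$ put
$$\varphi_a(x)=\frac1N\sum_\xi\chi(\xi)e^{i\xi\cdot(x-a)},\qquad\Pi_\nu u=\varsigma\sum_a\varphi_a\int\varphi_au\,d\nu,\qquad\mathcal A_\nu=\mathcal L_\nu+\Pi_\nu.$$
The form $\mathcal Q_\nu(u,u')=\int u'\mathcal A_\nu u\,d\nu$ is symmetric. The symbol of $\mathcal A_0$ is $p_\chi$, so $u_a^0=\mathcal A_0^{-1}\varphi_a$ is smooth and decays rapidly away from $a$.

Let $\zeta=n^{-\delta/(d+3)}$. Divide $\mathbb T$ into cubic cells of side $1/\lceil1/(\zeta\ell)\rceil$. Call $\nu$ *good* if $|\nu(Z)-|Z||\le\zeta|Z|$ for every cell $Z$. Each cell contains at least $c\zeta^{-3}$ points on average. By Chernoff's bound, outside an event of probability $e^{-n^c}$, the measure $\nu+s\delta_x$ is good for all $x\in\mathbb T$ and $0\le s\le\beta$.

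For good $\nu$, bounded $u$ and cells $Z,Z'$,
$$\Big|\int_Zu\,(d\nu-dx)\Big|\le|Z|\big(\zeta\sup_Z|u|+2\operatorname*{osc}_Zu\big),\qquad\sum_{Z'}|Z'|\operatorname*{osc}_{Z\times Z'}w(x-y)\le C\zeta.\tag{1}$$
The second bound follows from the monotonicity of $\eta$.

**Lemma 4.1.** *Lipschitz estimate. If $\nu$ is good and finitely supported, then $\mathcal A_\nu$ is invertible. The functions $u_a=\mathcal A_\nu^{-1}\varphi_a$ satisfy $\|u_a-u_a^0\|_{a,r}\le C_rn^{-c}$, where*
$$\|u\|_{a,r}=\sup_x\,\langle x-a\rangle^r\Big(|u(x)|+\ell^{-1}\sup_{|y-x|\le\ell}|u(x)-u(y)|\Big).$$

*Proof.* We give the argument for $r=0$. Each step bounds a quantity at $x$ by data within distance $C\ell$, or by an integral against a rapidly decaying kernel. It therefore remains valid with the weight.

Suppose that $\mathcal A_\nu u=f$, and put $\mathcal N=\|u\|_{a,0}+\|f\|_{C^1}$ and $f_1=f-\Pi_\nu u$. For $x,x'$ in one cell, subtracting the two equations gives
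$$(w*\nu(x')-E)(u(x')-u(x))=\int(w(x-y)-w(x'-y))(u(x)-u(y))\,d\nu(y)+\ell^2(f_1(x')-f_1(x)).$$
We have $w*\nu=1+O(\zeta)$ and $|1-E|\ge c$. Hence $u$ oscillates by at most $C\zeta\ell\mathcal N$ on each cell.

Let $R=\mathcal A_0u-f=(\mathcal A_0-\mathcal A_\nu)u$. By (1), $\|R\|_\infty\le C\zeta\mathcal N/\ell$. For smooth $\phi$,
$$\int R\phi\,dx=(\mathcal Q_0-\mathcal Q_\nu)(u,\phi)+\int f\phi\,(d\nu-dx).$$
The main part of $\mathcal Q_\nu$ is the double integral of $\frac12\ell^{-2}w(x-y)(u(x)-u(y))(\phi(x)-\phi(y))$. Both differences are of order $\ell$, and both oscillate by order $\zeta\ell$ on a product of cells. Thus
$$\Big|\int R\phi\,dx\Big|\le C\zeta\mathcal N\int\sup_{B(x,C\ell)}(|\phi|+|\nabla\phi|)\,dx.\tag{2}$$

Split $1/p_\chi$ with a smooth cutoff $\vartheta(\ell\xi)$, where $\vartheta$ has compact support and equals $1$ on a large ball. The low-frequency part is a symbol of order $-2$. By dyadic decomposition, its kernel and the first two derivatives of that kernel are bounded by $C_r(\ell+|x|)^{-d}\langle x\rangle^{-r}$. By (2), this part maps $R$ to a function with $C^1$ norm at most $C\zeta\mathcal N\log n$.

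The high-frequency part is $\ell^2\frac{1-\vartheta}{1-E-\hat\eta}(\ell\xi)$. Expand it in powers of $\hat\eta$ up to order $d$. Since $\eta$ has bounded variation, $\hat\eta$ and its derivatives are $O(1/|\xi|)$, so the remainder and its derivatives are integrable. This part is therefore $\ell^2$ times convolution with a finite measure that decays rapidly on the scale $\ell$. It maps $R$ to a function of size $C\zeta\ell\mathcal N$.

Altogether, $\|u-\mathcal A_0^{-1}f\|_{a,0}\le C\zeta\mathcal N\log n$, and we can absorb $\|u\|_{a,0}$. Taking $f=0$ proves injectivity. A solution on the finite set $\operatorname{supp}\nu$ extends uniquely to $\mathbb T$, because $w*\nu\ne E$. Injectivity thus implies invertibility. Taking $f=\varphi_a$ finishes the proof. ∎

Write $\mathrm{Op}(h)_{ab}=N^{-1}\sum_\xi h(\xi)e^{i\xi\cdot(a-b)}$. Define
$$h^0=p/p_\chi,\qquad H^0=\mathrm{Op}(h^0),\qquad H_{ab}=\delta_{ab}-\varsigma\int\varphi_au_b\,d\nu,$$
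with $H=H^0$ if $\nu$ is not good. The matrix $H$ is real symmetric. The function $h^0$ equals $1$ for $|\xi|\geq2$, and we extend it periodically. Also put
$$A^x_{ab}=\frac1{N^2}\sum_{\xi,\xi'}\mathfrak a(\xi,\xi')e^{i\xi\cdot(a-x)-i\xi'\cdot(b-x)},\qquad\mathfrak a(\xi,\xi')=-\varsigma\,p(\xi-\xi')\frac{\chi(\xi)\chi(\xi')}{p_\chi(\xi)p_\chi(\xi')}.$$
Since $\mathfrak a$ is smooth and compactly supported, $A^x=O_x(1)$.

**Lemma 4.2.** *Adding a point. We have $H=H^0+O_{\rm loc}(n^{-c})$. If $\nu+s\delta_x$ is good for $0\le s\le\beta$, then*
$$H(\nu+\beta\delta_x)-H(\nu)=\beta\big(A^x+O_x(n^{-c})\big).$$

*Proof.* The first claim follows from Lemma 4.1 and (1). For the second, differentiate the identities $\mathcal Q_\nu(u_b,\cdot)=\int\varphi_b\,\cdot\,d\nu$ with respect to the mass $s$ at $x$. This gives
$$\varsigma\,\partial_sH_{ab}=\ell^{-2}\int w(x-y)(u_a(x)-u_a(y))(u_b(x)-u_b(y))\,d\nu(y)-\big[E\ell^{-2}u_au_b+u_a(\varphi_b-\Pi_\nu u_b)+u_b(\varphi_a-\Pi_\nu u_a)\big](x).$$
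By Lemma 4.1 and (1), replacing $\nu$ by Lebesgue measure and $u_a$ by $u_a^0$ costs $O_x(n^{-c})$. Since $\varphi_a-\Pi_0u_a^0=\mathcal L_0u_a^0$, the right side becomes $-\mathcal L_0(u_a^0u_b^0)(x)=\varsigma A^x_{ab}$. ∎

Suppose now that $L\ge3$, so that $E\asymp\ell^2$. By regularity, $\Sigma=\{h^0=0\}$ consists of boundedly many spheres about the origin, with radii in $[c,1]$. On $\Sigma$ we have $|\nabla h^0|\ge c$. Define
$$d\sigma=\frac{\pi}{(2\pi)^d}\frac{dS}{|\nabla h^0|},\qquad v=\tfrac12\nabla h^0,\qquad\mathcal K\omega(\xi)=\int_\Sigma\mathfrak a(\xi,\xi')^2\omega(\xi')\,d\sigma(\xi').$$
The kernel of $\mathcal K$ is positive almost everywhere, since $p$ is radial, analytic and non-constant.

Choose a smooth positive radial function $\mathfrak c$, constant for $|\xi|\ge2$, with $\mathfrak c^2=1/\mathcal K1$ on $\Sigma$. Multiply $H$, $H^0$ and $A^x$ on both sides by $\mathrm{Op}(\mathfrak c)$, and keep the same notation. Lemma 4.2 is unaffected, and now
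$$\mathcal K1=1,\qquad\mathcal K\le1-c\ \text{ on functions of mean zero}.\tag{3}$$
All constants here are uniform. Indeed, the parameters $(\ell,E/\ell^2)$ range over a compact set once we include $\ell=0$, where $p$ is a quadratic polynomial.

**Lemma 4.3.** *Recovery of eigenvectors. Let $\nu$ be good. Let $\psi$ be a normalized eigenvector whose energy $E'\in I$ gives the same $L$, with $|E'-E|\le n^{-10}$. Then $\|\psi\|_{\mathrm L^\infty}^2\le CN$. If $L\ge3$ and $\gamma\ge1/n$, then*
$$\|\psi\|_{\mathrm L^\infty}^2\le CN\gamma\max_a\operatorname{Im}(H-i\gamma)^{-1}_{aa}.$$

*Proof.* Put $\phi_a=\int\varphi_a\psi\,d\nu$. Schur's test gives $\|\phi\|_2^2\le CN$. At energy $E'$ we have $\psi=\varsigma\sum_a\phi_au_a$ on $\operatorname{supp}\nu$, so $\|\psi\|_{\mathrm L^\infty}\le C\|\phi\|_\infty$.

At energy $E$, and before multiplication by $\mathrm{Op}(\mathfrak c)$, the identity $\phi_a=\mathcal Q_\nu(\psi,u_a)$ reads
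$$(H\phi)_a=\ell^{-2}(E'-E)\int\psi u_a\,d\nu.$$
Replace $\phi$ by $\mathrm{Op}(1/\mathfrak c)\phi$, which changes its norms by bounded factors. Then $\|(H-i\gamma)\phi\|_2\le C\gamma N^{1/2}$. Finally, the $a$-th row of $(H-i\gamma)^{-1}$ has squared norm $\gamma^{-1}\operatorname{Im}(H-i\gamma)^{-1}_{aa}$. ∎

Give the points independent uniform arrival times in $[0,\beta]$. They then form a Poisson process of intensity $\beta^{-2}$ on $\mathbb T\times[0,\beta]$. Theorem 2.1 and Lemma 4.2 give
$$H_t:=\mathbb E[H|\mathcal F_t]=\mathbb EH+\beta\int_{s\le t}A_s^x\,\tilde{\mathsf N}(dx,ds),\qquad A_s^x=A^x+O_x(n^{-c}).\tag{4}$$
The estimate on $A_s^x$ holds as long as the exceptional event in Chernoff's bound has conditional probability at most $e^{-n^c}$, for a smaller $c$. By Doob's inequality this holds for all $s$ w.o.p., and we stop the process if it fails.

By translation invariance, $\mathbb EH=\mathrm{Op}(h)$ for a real, even, periodic $h$ satisfying
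$$\|h-h^0\|_{C^r}\le C_rn^{-c}\quad\text{for every }r.\tag{5}$$

### 4.2 Deterministic Results

#### 4.2.1 The Free Resolvent

Elements $\alpha\in\Lambda$ are identified with their smallest representatives. Define
$$M^0_{a,a+\alpha}=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\frac{e^{-i\alpha\cdot\xi}}{h^0(\xi)-i0}\,d\xi.$$

**Lemma 4.4.** *Free resolvent. Let $h$ be real and even and satisfy (5), and let $M(z)=(\mathrm{Op}(h)-z)^{-1}$. If $|z|\le c$ and $\operatorname{Im}z\ge L^{-2d/(d+1)+\kappa/2}$, then*
$$|M(z)_{0\alpha}|\le C\langle\alpha\rangle^{-1/3}+CL^{-\kappa/4}.$$
*If also $L\ge n^{1/(d+2)}$ and $|z|\le n^{-c}$, then $\max_{a,b}|M(z)-M^0|_{ab}\le n^{-c'}$ for some $c'>0$.*

*Proof.* Let $m_z(\alpha)$, $\alpha\in\mathbb Z^d$, be the Fourier coefficients of $(h-z)^{-1}$. The region away from $\Sigma$ contributes a rapidly decaying term. By the coarea formula, the rest is the Cauchy transform of a smooth cutoff times
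$$s\mapsto\int_{h=s}e^{-i\alpha\cdot\xi}\,dS/|\nabla h|.$$
The level sets have non-vanishing Gaussian curvature. This function is therefore $O(\langle\alpha\rangle^{-(d-1)/2})$ [22, Chapter VIII], and its derivative is $O(\langle\alpha\rangle)$. It differs from the corresponding function for $h^0$ by $O(n^{-c}\langle\alpha\rangle)$. Hence
$$|m_z(\alpha)|\le C\langle\alpha\rangle^{-(d-1)/2}\log(2+|\alpha|),\qquad|m_z(\alpha)-M^0_{0\alpha}|\le C\langle\alpha\rangle(|z|^{1/2}+n^{-c}).$$
The first bound also holds for $M^0$.

Integration by parts gives $|m_z(\alpha)|\le C_r(\operatorname{Im}z)^{-1}(|\alpha|\operatorname{Im}z)^{-r}$. In the formula $M(z)_{0\alpha}=\sum_{j\in\mathbb Z^d}m_z(\alpha+Lj)$, the terms with $|j|>J:=L^{\kappa/4-1}/\operatorname{Im}z$ are thus negligible. The other terms with $j\ne0$ sum to at most
$$CL^{-(d-1)/2}J^{(d+1)/2}\log L\le CL^{-\kappa/4}.$$
Both claims follow. For the second, use the comparison when $|\alpha|\le n^{c'}$ and the decay otherwise. ∎

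From here until the end of Section 4.4, we assume
$$\beta\ge L^{-2d/(d+1)+\kappa}.\tag{6}$$
This implies $L\ge n^{1/(d+2)}$. For $0\le t\le\beta$ put
$$\gamma=\gamma_t=L^{\kappa-d}+\beta-t,$$
so that $\beta\le\gamma_0\le2\beta$.

#### 4.2.2 Two Bilinear Forms

We identify functions on $\Lambda$ with diagonal matrices. For a matrix $B$, let $B^\alpha(a)=B_{a,a+\alpha}$. The norms
$$\|B\|_+=\sum_\alpha\langle\alpha\rangle\|B^\alpha\|_2,\qquad\|X\|_-=\max_\alpha\langle\alpha\rangle^{-1}\|X^\alpha\|_2$$
are dual under $\langle B,X\rangle=\operatorname{tr}(B^TX)$. The map $\mathcal S(X)=\int_{\mathbb T}A^xXA^xdx$ is symmetric for this pairing, and $\|\mathcal SX\|_+\le C\|X\|_-$.

Let $q$ be the Fourier variable on $\Lambda$, and put $\|\nabla f\|=\||q|\hat f\|_2$. For a pair $F=(B,f)$ consisting of a matrix and a function, set
$$[f]=\gamma_0^{-1/2}\|\nabla f\|,\qquad\|F\|_t=\gamma_t^{-1/2}\|B\|_++[f].$$
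This seminorm increases with $t$. We also write $\|\cdot\|_t$ for the induced norm on bilinear forms.

Let $G$ be the resolvent of a real symmetric matrix at $i\gamma$, with columns $g_a$. Then $G^T=G$ and $GG^*=\gamma^{-1}\operatorname{Im}G$ (Ward's identity). Define
$$\mathsf PB=GBG^*,\qquad\mathsf P^+B=GBG,\qquad\mathsf Yf=\gamma[G,f]G^*=\gamma\mathsf Pf-f\operatorname{Im}G,$$
$$\mathcal E(f,f')=\frac{\gamma^2}2\operatorname{tr}([f,G][G^*,f'])=-\gamma\langle f,\mathsf Yf'\rangle.$$
The first of our two symmetric forms is
$$\mathsf Q(F,F')=\langle B,\mathsf PB'\rangle+\langle B,\mathsf Yf'\rangle+\langle B',\mathsf Yf\rangle-\mathcal E(f,f').$$
We put $\mathsf XF=\mathsf PB+\mathsf Yf$, so that $\langle B,\mathsf XF'\rangle=\mathsf Q((B,0),F')$.

The second form lives on $\mathrm L^2(\Lambda\times\Sigma)$. Define
$$\mathsf rB(a,\xi)=\sum_\alpha B^\alpha(a)e^{i\alpha\cdot\xi},\qquad(\mathsf r^*\omega)^\alpha(a)=\int\omega(a,\xi)e^{-i\alpha\cdot\xi}d\sigma.$$
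Then $\mathsf r^*1=\operatorname{Im}M^0$. With the pairing $(\omega,\omega')=\sum_a\int\omega(a,-\xi)\omega'(a,\xi)d\sigma$, we have $\langle B,\mathsf r^*\omega\rangle=(\mathsf rB,\omega)$.

At frequency $|q|\le1$, the operator $\mathsf r\mathcal S\mathsf r^*$ has kernel $\mathfrak a(\xi+q,\xi'+q)\mathfrak a(\xi',\xi)+O(L^{-r})$. It is bounded at every frequency. Hence
$$\mathsf r\mathcal S\mathsf r^*=\mathcal K+O(|q|+n^{-10}).\tag{7}$$
Finally, set
$$\mathcal R_t=(\gamma_0-t\mathcal K+iv\cdot q)^{-1},\qquad\mathsf jF=\mathsf rB-iv\cdot q\,f,\qquad\mathsf Q^0_t(F,F')=(\mathsf jF,\mathcal R_t\mathsf jF').$$
The operator $\mathcal R_t$ is the resolvent of the linear Boltzmann equation. It is symmetric for $(\cdot,\cdot)$ and has norm at most $1/\gamma$.

**Lemma 4.5.** *Transport estimates. Write $\omega=\mathcal R_t\mathsf jF=\omega^\parallel+\omega^\perp$, where $\omega^\parallel$ is the mean over $\Sigma$. Then $\|\mathsf Q^0_t\|_t\le C$ and*
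$$\gamma^{1/2}\|\omega\|+\gamma_0^{1/2}\|\omega^\perp\|+\gamma_0^{-1/2}\|\min(|q|,\gamma_0)\omega^\parallel\|+(\gamma/\gamma_0)^{1/2}\||q|^{1/2}\omega\|\le C\|F\|_t.\tag{8}$$
*Moreover, at each frequency $q$,*
$$\gamma\|\mathcal R_tu\|_{\mathrm L^2(\Sigma)}\le C(1+|q|/\gamma_0)^{-1/2}\|u\|_{\mathrm L^\infty(\Sigma)}.\tag{9}$$

*Proof.* Test the equation for $\omega$ against $\bar\omega$ and take real parts. By (3) and $\int v\,d\sigma=0$,
$$\gamma\|\omega\|^2+ct\|\omega^\perp\|^2\le C\|B\|_+\|\omega\|+C\|\nabla f\|\,\|\omega^\perp\|.$$
Since $\gamma+t=\gamma_0$, this bounds the first two terms of (8), and hence $\mathsf Q^0_t$. Testing at frequency $q$ against $v\cdot q/|q|$ gives
$$|q||\omega^\parallel|\le C(\gamma_0+|q|)\|\omega^\perp\|+C\|\mathsf jF\|,$$
which bounds the third term.

For (9), write $(\gamma_0+iv\cdot q)\mathcal R_tu=u+t\mathcal K\mathcal R_tu$. The right side is bounded pointwise by $C(\gamma_0/\gamma)\|u\|_\infty$. Now use
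$$\int\gamma_0^2|\gamma_0+iv\cdot q|^{-2}d\sigma\le C(1+|q|/\gamma_0)^{-1}.$$

For $|q|\le\gamma_0$, the last term of (8) is bounded by the first. For $|q|>\gamma_0$, apply (9) to the contribution of $B$. The contribution of $f$ is $\gamma\mathcal R_tf-f$, which has norm at most $C|\hat f(q)|$ at frequency $q$. ∎

**Lemma 4.6.** *Initial data. Let $G=M(i\gamma_0)$, with $h$ as in Lemma 4.4. Then*
$$\max_{a,b}|G-M^0|_{ab}+\gamma_0^{1/4}\|g_a\|_4+\gamma_0\|\mathsf P^+\|_{+\to-}+\|\mathsf Q-\mathsf Q^0_0\|_0\le n^{-c}.$$

*Proof.* The first two terms are controlled by Lemma 4.4 and $\|g_a\|_2^2\le C/\gamma_0$. For the others, put $s_\xi=h(\xi)/\gamma_0$ and
$$\mathfrak m=\frac1{N\gamma_0}\sum_\xi\frac{\delta_{(s_\xi,\xi)}}{1+s_\xi^2}.$$

*Step 1: $\mathfrak m$ is within $n^{-c}$ of $\frac{ds}{\pi(1+s^2)}\otimes\sigma$ in the bounded-Lipschitz distance.* Let $\tau=n^{-c'}$ with $c'$ small, and let $|s|\le1/\tau$. By Lemma 4.4, the positive measure
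$$N^{-1}\sum_\xi\operatorname{Im}(h(\xi)-\gamma_0(s+i\tau))^{-1}\delta_\xi$$
has Fourier coefficients within $n^{-c}$ of those of $\sigma$, up to frequency $L/2$. Fejér approximation transfers this to Lipschitz test functions, with a smaller $c$.

Let $\phi(s,\xi)$ be bounded, Lipschitz and supported in $|s|\le1/\tau$. The Poisson integral of $\phi/(1+s^2)$ at height $\tau$ approximates it within $C\tau^{1/2}/(1+s^2)$. Integrating the previous estimate over $s$ proves the claim for such $\phi$. The total mass of $\mathfrak m$ is $\operatorname{Im}G_{00}=\sigma(\Sigma)+O(n^{-c})$, and this controls the tails.

*Step 2: small $q$.* All the forms are diagonal in $q$. Put $\mathfrak d=(h(\xi+q)-h(\xi))/\gamma_0$. The Fourier multipliers of the blocks of $\gamma_0\mathsf P$, $\gamma_0\mathsf P^+$, $\mathsf Y$ and $\mathcal E/\gamma_0$ are $\mathfrak m$-integrals of
$$\frac{s-i}{s+\mathfrak d-i},\qquad\frac{s+i}{s+\mathfrak d-i},\qquad\frac{-\mathfrak d}{s+\mathfrak d-i},\qquad\frac{\mathfrak d^2}{2|s+\mathfrak d-i|^2}.$$
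The first three are multiplied by a character $e^{i\alpha\cdot\xi}$. Their integrals against $ds/(\pi(1+s^2))$ are
$$\frac1{1+i\mathfrak d/2},\qquad0,\qquad\frac{-i\mathfrak d/2}{1+i\mathfrak d/2},\qquad\frac{\mathfrak d^2}{4+\mathfrak d^2}.$$
With $\mathfrak d=2v\cdot q/\gamma_0$, the first, third and fourth of these are exactly the blocks of $\mathsf Q_0^0$.

Let $|q|\le n^{c_1}\gamma_0$ with $c_1$ small. On $\Sigma$ we have $\mathfrak d=2v\cdot q/\gamma_0+O(n^{-c}|q|/\gamma_0)$. Step 1 then gives the respective errors
$$n^{-c}\langle\alpha\rangle,\qquad n^{-c}\langle\alpha\rangle,\qquad n^{-c}\langle\alpha\rangle|q|/\gamma_0,\qquad n^{-c}|q|^2/\gamma_0^2,$$
which are the required bounds.

*Step 3: large $q$.* Let $|q|>n^{c_1}\gamma_0$. The last two error bounds are now trivial, since the quantities concerned are $O(1)$. The first block of $\gamma_0\mathsf Q_0^0$ is $O(n^{-c})$ by (9). It remains to show that
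$$\frac1{N\gamma_0}\sum_\xi|s_\xi-i|^{-1}|s_{\xi+q}-i|^{-1}\le n^{-c}.$$
By Cauchy–Schwarz and Step 1, we may restrict to $|s_\xi|,|s_{\xi+q}|\le n^{c_1/2}$.

On this set, $\xi\cdot q/|q|$ lies in boundedly many intervals of length $n^{-c}$. For $|q|\le n^{-c_2}$, with $c_2$ small, this follows from Taylor's formula. Otherwise, both $|\xi|$ and $|\xi+q|$ are within $n^{-c}$ of a radius of $\Sigma$, and we subtract their squares. Such slabs have polynomially small $\sigma$-measure, hence polynomially small $\mathfrak m$-measure. Cauchy–Schwarz concludes the proof. ∎

### 4.3 The Flow

Our aim is the following result.

**Proposition 4.7.** *Local law. Under (6), w.o.p.*
$$\max_{a,b}|(H-iL^{\kappa-d})^{-1}-M^0|_{ab}\le n^{-c}.$$

Up to a negligible error, $\mathcal S(M^0)$ has the smooth symbol $(2\pi)^{-d}\int\mathfrak a(\xi,\xi')^2(h^0(\xi')-i0)^{-1}d\xi'$. By (3), its imaginary part equals $1$ on $\Sigma$. Hence there are multipliers $V,\mathfrak b$, with real, even, smooth symbols, such that
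$$\mathcal S(M^0)=V+i(1+\mathfrak bH^0)+O_{\rm loc}(n^{-c}).\tag{10}$$
We follow the resolvent
$$G=G_t=(H_t-(\beta-t)V-i\gamma_t)^{-1}.$$
It satisfies $G^{-1}=H^0+O_{\rm loc}(n^{-c})$. Lemma 4.6 applies to $G_0$, and $G_\beta$ is the resolvent in Proposition 4.7.

Fix $\theta=n^{-c_0}$, with $c_0$ so small that $\gamma_0$, $L^{-\kappa}$ and all the errors $n^{-c}$ above are at most $\theta^{100}$. Stop the flow when one of the following first fails:

- **(B1)** $\max_{a,b}|G-M^0|_{ab}\le\theta^{3/2}$;
- **(B2)** $\max_a\|g_a\|_4\le\theta\gamma^{-1/4}$;
- **(B3)** $\|\mathsf P^+\|_{+\to-}\le\theta^{1/2}/\gamma$;
- **(B4)** $\|\mathsf Q_t-\mathsf Q_t^0\|_t\le\theta^{1/2}$.

We will strictly improve all four bounds up to and including the stopping time. By right-continuity, this proves Proposition 4.7.

**A priori bounds.** Before stopping, the entries of $G$ are bounded. Ward's identity and interpolation give $\|G\|\le1/\gamma$, $\|g_a\|_2\le C\gamma^{-1/2}$ and $\|G\|_{2\to4}\le C\gamma^{-3/4}$. Therefore
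$$\|\operatorname{diag}(g_a)G\|\le C\theta/\gamma,\qquad\|BG\|_{\rm HS}+\|GB\|_{\rm HS}\le C\gamma^{-1/2}\|B\|_+.\tag{11}$$
The first bound persists if the two factors are shifted or conjugated.

Our forms ignore constants in $f$, so we may take $f$ of mean zero. By (B4) and the Sobolev inequality $\|f\|_\infty\le C\sqrt{\log L}\,\|\nabla f\|$, valid for $d\geq2$,
$$\|[G,f]\|_{\rm HS}\le C[f]/\gamma,\qquad\|f\|_\infty\le\theta^{40}[f].\tag{12}$$
Also $\|\mathsf P\|_{+\to-}\le C/\gamma$ and $\|\mathsf Yf\|_-\le C\gamma^{-1/2}[f]$. We will use repeatedly that $\|XY\|_-$ is at most $\|X\|_{\rm HS}$ times the largest column norm of $Y$.

**Itô's formula.** When a point arrives at $x$, the resolvent jumps by
$$\Delta G=-\beta GT^xG,\qquad T^x=A_t^x(1+\beta GA_t^x)^{-1}=A^x+O_x(\theta^{100}).$$
The new resolvent $G^+=G+\Delta G$ again has bounded entries. It therefore obeys the same bounds on $\|G\|$ and $\|G\|_{2\to4}$.

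By (4), the drift of $G$, including the compensator of the jumps, is
$$\mathring G=G\Big(\int A_t^xGT^xdx-V-i\Big)G=G\Xi G+iG\mathfrak b,\qquad\Xi=\mathcal S(G-M^0)+O_{\rm loc}(C\theta^{100}).\tag{13}$$
Here we used (10). In particular, $\Xi=O_{\rm loc}(\theta^{3/2})$.

The map $\mathcal S_t(X)=\int T^xX(T^x)^*dx$ differs from $\mathcal S$ by $O(\theta^{100})$, as a map from $\|\cdot\|_-$ to $\|\cdot\|_+$. By (10),
$$\mathcal S_t(\operatorname{Im}G)=1+\mathfrak b(G^*)^{-1}+O_{\rm loc}(\theta^{3/2}).\tag{14}$$
By (11)–(13), the rows and columns of $\mathring G$ have norm at most $C\theta^{3/2}\gamma^{-3/2}$, and
$$\|[\mathring G,f]\|_{\rm HS}\le C\theta^{3/2}\gamma^{-2}[f].\tag{15}$$

A quantity $\mathcal B(G,G)$, with $\mathcal B$ bilinear over $\mathbb R$, evolves by a martingale plus the drift
$$\mathcal B(\mathring G,G)+\mathcal B(G,\mathring G)+\int\mathcal B(GT^xG,GT^xG)\,dx.$$
We call the last term the *ladder term*.

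Two conventions shorten the martingale estimates.

- Since $T^x=O_x(1)$, Minkowski's inequality reduces every estimate to $\Delta G=\beta g_ag_b^T$. Here $b-a$ is fixed, $\int dx$ becomes $\sum_a$, and constants may grow polynomially in $|b-a|$.
- The *variation rate* of a jump $\Phi$ is the supremum of $\beta^{-2}\sum_a\|\Phi u\|^2$ over unit vectors $u$, for $\Phi$ and for its adjoint. Suppose that $\|\Phi\|\le C\varrho\gamma^{-k}$ and that the rate is at most $C\varrho^2\gamma^{-2k-1}$, with $k\geq0$. Then the martingale is $\prec\varrho\gamma_t^{-k}$, uniformly in $t$. This follows from Theorem 2.2, applied on each of the $O(\log n)$ intervals on which $\gamma$ halves.

**Lemma 4.8.** *Riccati equation. Up to the stopping time,*
$$\mathsf Q_t(F,F')=\mathsf Q_0(F,F')+\int_0^t\langle\mathsf X_sF,\mathcal S\mathsf X_sF'\rangle ds+\mathcal Z_t(F,F'),\qquad\|\mathcal Z_t\|_t\prec\theta.$$
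*Moreover, $\|\mathsf P_t^+\|_{+\to-}\prec\theta/\gamma_t$, which improves (B3).*

*Proof.* Normalize $[f]=[f']=1$, so that $\|\nabla f\|=\|\nabla f'\|=\gamma_0^{1/2}$. We show that, up to martingales,
$$\dot{\mathsf P}=\mathsf P\mathcal S\mathsf P+O(\theta^{3/2}\gamma^{-2}),\qquad\dot{\mathsf Y}f=\mathsf P\mathcal S\mathsf Yf+O(\theta^{3/2}\gamma^{-3/2}),\qquad\dot{\mathcal E}(f,f')=-\langle\mathsf Yf,\mathcal S\mathsf Yf'\rangle+O(\theta^{3/2}\gamma^{-1}).$$
We also show that the martingales are $\prec\theta\gamma^{-1}$, $\theta\gamma^{-1/2}$ and $\theta$ respectively. These statements give the first claim.

*The operators $\mathsf P$ and $\mathsf P^+$.* The blocks of $\mathsf P$ are the matrices $(G_{yy'}\bar G_{y+\alpha,y'+\alpha'})_{y,y'}$. By Schur's test, the terms containing $\mathring G$ have norm at most $C\theta^{3/2}\gamma^{-2}$. The ladder term is $\mathsf P\mathcal S_t\mathsf P$.

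Up to shifts and conjugation, a jump of a block is a sum of two terms $\beta\operatorname{diag}(g_a)\hat G\operatorname{diag}(g_b)$, with $\hat G\in\{G,G^+\}$. Each has norm at most $C\beta/\gamma$. By (11) and $\sum_b\|g_bu\|_2^2\le C\|u\|_2^2/\gamma$, the variation rate is at most $C\theta^2\gamma^{-3}$.

The same estimates apply to $\mathsf P^+$, whose ladder term is $O(\theta\gamma^{-2})$ by (B3). Together with Lemma 4.6, this proves the second claim.

*The drift of $\mathsf Y$.* The terms containing $\mathring G$ are admissible errors, by (12), (15) and the row bound on $\mathring G$. The derivative of the factor $\gamma$ contributes $-[G,f]G^*$. By the Leibniz rule and Ward's identity, the ladder term is
$$[G,f]\,\mathcal S_t(\operatorname{Im}G)\,G^*+\mathsf P\mathcal S_t\mathsf Yf+\mathsf P\Big(\int[T^x,f](\operatorname{Im}G)(T^x)^*dx\Big).$$
By (14), the first summand cancels $-[G,f]G^*$, up to $C\gamma^{-1}+C\theta^{3/2}\gamma^{-3/2}$. The last summand is at most $C\gamma_0^{1/2}/\gamma$. Both errors are admissible.

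*The drift of $\mathcal E$.* The terms containing $\mathring G$ are admissible by (15). The derivative of $\gamma^2$ contributes $-2\mathcal E/\gamma$. Put $U=[f,G]$ and $U'=[G^*,f']$, and write $T=T^x$. The ladder term is
$$\frac{\gamma^2}2\int\operatorname{tr}\big[(UTG+GTU+G[f,T]G)(G^*T^*U'+U'T^*G^*+G^*[T^*,f']G^*)\big]dx.$$
By (11) and (12),
$$\gamma^2\int\|G[f,T]G\|_{\rm HS}^2dx\le C\gamma_0,\qquad\gamma^2\int\|UTG\|^2_{\rm HS}dx\le C/\gamma.$$
Thus the products that contain a commutator with $T$ total at most $C(\gamma_0/\gamma)^{1/2}$. The other four products are equal in pairs, by transposition.

The first pair gives $\gamma\operatorname{tr}(U\mathcal S_t(\operatorname{Im}G)U')$. The matrix $(G^*)^{-1}U'=-[(G^*)^{-1},f']G^*$ has Hilbert–Schmidt norm at most $C(\gamma_0/\gamma)^{1/2}$. By (14), this pair equals $2\mathcal E/\gamma+O(\theta^{3/2}/\gamma)$.

The second pair gives $\gamma^2\operatorname{tr}(U'G\,\mathcal S_t(UG^*))$. We have
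$$\gamma UG^*=-\mathsf Yf,\qquad\gamma U'G=(\mathsf Yf')^T+[\operatorname{Im}G,f'],\qquad\|[\operatorname{Im}G,f']\|_-\le C\gamma_0^{1/2}.$$
This pair therefore equals $-\langle\mathsf Yf',\mathcal S\mathsf Yf\rangle$, up to an admissible error.

*The martingale of $\mathcal E$.* Let $\|\cdot\|_{\rm tr}$ be the trace norm. We have
$$[f,g_ag_b^T]=((f-f(a))g_a)g_b^T-g_a((f-f(b))g_b)^T+(f(a)-f(b))g_ag_b^T.$$
The vector $(f-f(a))g_a$ is the $a$-th column of $[f,G]$. Hence (12) gives
$$\beta^{-2}\sum_a\|[f,\Delta G]\|_{\rm tr}^2\le C\gamma^{-3}.\tag{16}$$
The jump of $\mathcal E(f,f')$ is symmetric in $f$ and $f'$. It is at most $C\gamma\|f\|_\infty\|[f',\Delta G]\|_{\rm tr}$, and so at most $C\beta$. By (12) and (16), the variation rate is at most $C\theta^{80}/\gamma$.

*The martingale of $\mathsf Y$.* Fix $\alpha$, and recall that
$$(\mathsf Yf)^\alpha(y)=\gamma\sum_{z}G_{yz}\bar G_{y+\alpha,z}(f(z)-f(y)).$$
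Tested against a vector $u$, the jump is bounded by terms $C\beta\gamma^{-1/2}\|f\|_\infty\|ug_a\|_2$, with $g_a$ possibly shifted. Hence the jump has norm at most $C\beta\gamma^{-1/2}$, and the variation rate of its adjoint is at most $C\theta^{80}\gamma^{-2}$.

For the other rate, consider first the two terms linear in $\Delta G$. Up to conjugation, each has the form
$$\gamma\beta\,G_{y'a}(GZ_y)(b),\qquad Z_y(z)=\bar G_{y''z}(f(z)-f(y)),\qquad\{y',y''\}=\{y,y+\alpha\}.$$
By (12), $\sum_y\|Z_y\|_2^2\le C\langle\alpha\rangle^2\gamma^{-2}$. Sum first over $a$, using (11), and then over $y$. This gives the rate $C\langle\alpha\rangle^2\theta^2\gamma^{-2}$.

The quadratic term has norm at most $C\beta\gamma^{1/2}\|[f,\Delta G]\|_{\rm HS}$. By (16), its rate is at most $C\beta^2\gamma^{-2}$. A union bound over the blocks completes the proof. ∎

### 4.4 Closing the Bootstrap

**Lemma 4.9.** *Stability. W.o.p., up to the stopping time, $\mathcal D_t=\mathsf Q_t-\mathsf Q^0_t$ satisfies $\|\mathcal D_t\|_t\le C\theta^{5/8}$.*

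*Proof.* We have $\partial_t\mathsf Q^0_t(F,F')=(\mathcal R_t\mathsf jF,\mathcal K\mathcal R_t\mathsf jF')$. By (7) and (8), replacing $\mathcal K$ by $\mathsf r\mathcal S\mathsf r^*$ costs $C\gamma_0/\gamma$. By (B4),
$$\|\mathsf XF-\mathsf r^*\mathcal R_t\mathsf jF\|_-\le\theta^{1/2}\gamma^{-1/2}\|F\|_t.$$
The term quadratic in $\mathcal D$ is therefore $O(\theta/\gamma)$. With $\mathsf U_tF=(\mathcal S\mathsf r^*\mathcal R_t\mathsf jF,0)$, Lemmas 4.6 and 4.8 yield
$$\mathcal D_t(F,F')=\int_0^t\big[\mathcal D_u(\mathsf U_uF,F')+\mathcal D_u(F,\mathsf U_uF')\big]du+\mathcal Z'_t(F,F'),\qquad\|\mathcal Z'_t\|_t\prec\theta.\tag{17}$$

*Step 1: propagation.* Let $K=\theta^{-1/12}$, and fix $s<t$ with $\gamma_s\le K\gamma_t$. For $\|F\|_t\le1$, put
$$\omega=\mathcal R_t\mathsf jF,\qquad F_u=F+(t-u)(\mathcal S\mathsf r^*\omega,0),\qquad s\le u\le t.$$
By (8), $\|F_u\|_t\le CK$ and $\|\partial_uF_u\|_t\le C/\gamma_t$. Since $\mathcal R_u^{-1}=\mathcal R_t^{-1}+(t-u)\mathcal K$,
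$$\mathcal R_u\mathsf jF_u-\omega=(t-u)\mathcal R_u(\mathsf r\mathcal S\mathsf r^*-\mathcal K)\omega.$$
Thus (7) and (8) give $\|\partial_uF_u+\mathsf U_uF_u\|_t\le C\gamma_0^{1/2}/\gamma_t$.

Define $F'_u$ in the same way from $\|F'\|_t\le1$. Differentiate $\mathcal D_u(F_u,F_u')$ using (17), and integrate $\mathcal Z'$ by parts. We obtain
$$|\mathcal D_t(F,F')-\mathcal D_s(F_s,F_s')|\prec K^2\theta.\tag{18}$$

*Step 2: removing the large part of $F_s$.* Let $f_0$ be the part of $\omega^\parallel$ with $|q|\le\gamma_0$. Write $F_s=\tilde F+(t-s)(F^{(1)}+F^{(2)})$, where
$$\tilde F=F+(t-s)\big(\mathcal S\mathsf r^*(\omega-f_0),\,f_0/\gamma_s\big),\qquad F^{(1)}=(f_0,-f_0/\gamma_s),\qquad F^{(2)}=(\mathcal S\mathsf r^*f_0-f_0,\,0).$$
By (8),
$$\|\omega-f_0\|\le C\gamma_0^{-1/2},\qquad[f_0]\le C,\qquad\|f_0\|_2\le C\gamma_t^{-1/2}.$$
Since $t-s\le\gamma_s\le\gamma_0$, it follows that $\|\tilde F\|_s\le C$. Crucially, there is no factor $K$ here.

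Let $F''=(B'',f'')$ be arbitrary. The definition of $\mathsf Q$ and the identity $\mathsf jF^{(1)}=\gamma_s^{-1}\mathcal R_s^{-1}f_0$ give exactly
$$\mathsf Q_s(F^{(1)},F'')=\gamma_s^{-1}\langle B'',f_0\operatorname{Im}G_s\rangle,\qquad\mathsf Q^0_s(F^{(1)},F'')=\gamma_s^{-1}\langle B'',f_0\operatorname{Im}M^0\rangle.$$
Their difference is controlled by (B1).

The matrix $B_2=\mathcal S\mathsf r^*f_0-f_0$ satisfies $\|B_2\|_+\le C\|f_0\|_2$. By (3) and (7), it also satisfies $\|\mathsf rB_2\|\le C\gamma_0\|f_0\|_2$. Ward's identity and (B1) then give
$$\gamma_s\|B_2G_s^*\|^2_{\rm HS}=\operatorname{tr}(B_2\operatorname{Im}G_s\,B_2^*)=\|\mathsf rB_2\|^2+O(\theta^{3/2})\|B_2\|_+^2\le C\theta^{3/2}\|f_0\|_2^2.$$
Now $\mathsf Q_s(F^{(2)},F'')=\langle B_2,XG_s^*\rangle$, where $X=G_sB''+\gamma_s[G_s,f'']$ satisfies $\|X\|_{\rm HS}\le C\|F''\|_s$. The term $\mathsf Q^0_s(F^{(2)},F'')=(\mathsf rB_2,\mathcal R_s\mathsf jF'')$ is bounded by (8). For $j=1,2$, we conclude that
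$$(t-s)|\mathcal D_s(F^{(j)},F'')|\le C\theta^{3/4}\gamma_s^{1/2}\|f_0\|_2\|F''\|_s\le C\theta^{3/4}K^{1/2}\|F''\|_s.$$

*Step 3: iteration.* Apply Step 2 to both arguments in (18). This gives
$$\|\mathcal D_t\|_t\le C\|\mathcal D_s\|_s+C\theta^{3/4}K^{3/2}=C\|\mathcal D_s\|_s+C\theta^{5/8}.$$
Since $\gamma_0/\gamma_\beta\le n$, at most $1+12/c_0$ such steps reach any time. ∎

**Lemma 4.10.** *Fourth moment. Up to the stopping time, $\|g_a\|_4^2\prec\theta^{9/4}\gamma^{-1/2}$.*

*Proof.* Let $\Upsilon_{ab}=|G_{ab}|^2$. By (B4), $\Upsilon$ is within $\theta^{1/2}/\gamma$, in operator norm, of the Fourier multiplier $\int\mathcal R_t1\,d\sigma$. This multiplier is bounded by $C/\gamma$.

It is at most $C\theta/\gamma$ when $|q|\ge\theta^{-3}\sqrt{\gamma\gamma_0}$. To see this, use (9) if $\gamma\ge\theta^2\gamma_0$, and the third term of (8) otherwise. Because $d\ge2$, the proportion of the remaining frequencies is at most
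$$C/N+C\theta^{-6}\gamma\gamma_0\le C\theta^{94}\gamma.$$
Hence
$$\|\Upsilon u\|_2\le C\gamma^{-1}\big(\theta^{1/2}\|u\|_2+\theta^{47}\gamma^{1/2}\|u\|_1\big).$$
If $u$ is a shift of $|g_a|^2$, then (B2) and Ward's identity give
$$\|\Upsilon u\|_2\le C\theta^{5/2}\gamma^{-3/2}.\tag{19}$$

Apply Itô's formula to the vector $|g_a|^2$. Its ladder term is dominated by a rapidly convergent sum of vectors $\Upsilon u$ as in (19). The terms containing $\mathring G$ have norm at most $C\theta^{5/2}\gamma^{-3/2}$, by (11) and (13).

The jumps have norm at most $C\beta\gamma^{-1/2}$. The part linear in $\Delta G$ has variation rate at most
$$C\langle|g_a|^2,\Upsilon u\rangle\le C\theta^{9/2}\gamma^{-2}.$$
The quadratic part has rate at most $C\beta^2\gamma^{-2}$. Integrating from the initial bound in Lemma 4.6 proves the claim. ∎

*Proof of Proposition 4.7.* Lemmas 4.8, 4.9 and 4.10 improve (B3), (B4) and (B2). It remains to improve (B1).

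An entry of $G$ has jumps $O(\beta)$. By (B2), its variation rate is $O(\theta^4/\gamma)$. Thus (13) gives, entrywise,
$$G_t-M^0=\int_0^t\mathsf P_s^+\mathcal S(G_s-M^0)\,ds+\mathcal Z''_t,\qquad\max_{a,b}|\mathcal Z''_t|_{ab}\prec\theta^2.\tag{20}$$
Fix an exponent $\mathsf p\geq2$ with $N^{1/\mathsf p}\le\theta^{-1/8}$, and put
$$\mathfrak n(t)=\max_\alpha\langle\alpha\rangle^{-1}\|(G_t-M^0)^\alpha\|_{\mathsf p}.$$
Each block of $\mathsf P^+$ has $\infty\to\infty$ norm at most $C/\gamma$. By (B3) and Riesz–Thorin, its $\mathsf p\to\mathsf p$ norm is at most $C\theta^{1/\mathsf p}\langle\alpha\rangle\langle\alpha'\rangle/\gamma$. Therefore, w.o.p.,
$$\mathfrak n(t)\le\theta^{15/8}\log^Cn+C\theta^{1/\mathsf p}\int_0^t\mathfrak n(s)\,\frac{ds}{\gamma_s}.$$
Since $\theta^{1/\mathsf p}\log n\to0$, Gronwall's inequality gives $\mathfrak n(t)\prec\theta^{15/8}$.

Consequently $\mathcal S(G-M^0)=O_{\rm loc}(\theta^{7/4})$. By Ward's identity, the integrand in (20) has entries $O(\theta^{7/4}/\gamma)$. Hence $\max_{a,b}|G-M^0|_{ab}\prec\theta^{7/4}$, which improves (B1). ∎

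### 4.5 Proof of Theorem 3.1

For each possible $L$, choose an $n^{-10}$-net of the energies in $I$ that give this $L$. By a union bound and Lemma 4.3, it suffices to treat one energy $E$. The same lemma disposes of bounded $L$.

If (6) holds, then Proposition 4.7 and Lemma 4.3 give
$$\|\psi\|^2_{\mathrm L^\infty}\le CL^\kappa.$$
Condition (6) is equivalent to $L^{d(d+3)/(d+1)-\kappa}\ge n$. Since $L^2\asymp1+\lambda_{n,k}$, this proves part 1 after renaming $\kappa$. It also proves part 2 in this range.

Suppose that (6) fails, and take $\gamma=L^{-2d/(d+1)+2\kappa}$. Then $\gamma\ge\beta\log^8n$. This is clear if $L\ge n^{1/(4d)}$, and otherwise $\beta\le n^{-3/4}$ while $\gamma\ge n^{-1/4}$.

Let $M=(\mathbb EH-i\gamma)^{-1}$ and $|M|=(MM^*)^{1/2}$. For real $s$,
$$|s-i\gamma|^{-1}\le C+C\sum_{j\geq0:\,2^j\gamma\le c}\operatorname{Im}(s-i2^j\gamma)^{-1}.$$
Lemma 4.4 therefore gives $|M|_{aa}\le C\log L$.

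By (4), the martingale $|M|^{1/2}(H_t-\mathbb EH)|M|^{1/2}$ has jumps $O(\beta\log L)$. Its total predictable variation is $O(\beta\gamma^{-1}\log L)$. By Theorem 2.2, its norm is at most $1/2$ w.o.p. A Neumann series then gives $|(H-i\gamma)^{-1}_{aa}|\le2|M|_{aa}$. Finally, Lemma 4.3 yields
$$\|\psi\|_{\mathrm L^\infty}^2\le CL^{d(d-1)/(d+1)+2\kappa}\log L,$$
which proves part 2 after renaming $\kappa$. ∎

### 4.6 Proof of Theorem 3.2

Use the cells of Section 4.1 with $L=1$, and work on the event that $\nu$ is good. Put $m=n\varepsilon^d$ and $d_i=D_{ii}/n$. Define $W^\flat$ by moving each point to the centre of its cell. By (1),
$$\operatorname{rank}W^\flat\le C(\zeta\varepsilon)^{-d}\le C\zeta^3n,\qquad m\,\|(W-W^\flat)/n\|^2_{\rm HS}\le C\zeta n.$$

Let $\Phi(s)=(\sqrt m(s-1)-i)^{-1}$. Apply the resolvent identity first to $W-W^\flat$ and then to the low-rank matrix $W^\flat$. This gives
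$$\sum_k\frac1n\sum_i\psi_{n,k}(x_i)^2|\Phi(E_{n,k})-\Phi(d_i)|^2=\Big\|\Phi\Big(\frac{D-W}n\Big)-\Phi\Big(\frac Dn\Big)\Big\|_{\rm HS}^2\le C\zeta n.$$
Put $\tau=\zeta^{1/4}$ and $S_k=\{i:|\Phi(d_i)-\Phi(E_{n,k})|\le\tau\}$. For all but $C\tau n$ indices $k$, the $k$-th summand is at most $\tau^3$. The mass of $\psi_{n,k}$ outside $S_k$ is then at most $\tau$.

It remains to bound $|S_k|$. The function $\Phi$ maps $\mathbb R$ into a circle, and $S_k$ is covered by boundedly many arcs from a fixed partition of this circle into arcs of length about $\tau$.

By the Berry–Esseen theorem, the law of $\sqrt m(d_i-1)$, for a point at a given location, is within $Cm^{-1/2}\le C\tau$ of a fixed non-degenerate Gaussian in Kolmogorov distance. The image of this Gaussian on the circle has bounded density. By Mecke's formula, the expected number of $i$ with $\Phi(d_i)$ in a given arc is at most $C\tau n$.

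Split this count over $O(\varepsilon^{-d})$ cubes of side comparable to $\varepsilon$. Truncate each contribution at $Cm$, which changes nothing when $\nu$ is good. The contributions fall into boundedly many independent families. By Hoeffding's inequality, the deviation from the mean is w.o.p. at most $Cn\varepsilon^{d/2}\log n\le\tau n$. A union bound over the arcs gives $|S_k|\le C\tau n$ for all $k$. ∎
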